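\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\diam}{diam}

\title[O'Hara's Flow: Fractal Curves and the M\"obius Endpoint]{The Gradient Flow of O'Hara's Knot Energies: Fractal Initial Curves and the M\"obius Endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the negative $L^2$-gradient flow of $E^\alpha+\lambda L$, $\alpha\in(2,3)$, $\lambda>0$, can be started from every Jordan curve that is sufficiently flat at small scales. The solution is unique, exists for all time, and converges to a critical point. This covers all $C^1$ knots, all knots of finite energy, and some fractal curves of infinite length.

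For the M\"obius energy $E^2$ we prove the same short time result but disprove convergence. The flow of a mirror symmetric nontrivial knot does not converge, not even along a subsequence and modulo M\"obius transformations.
\end{abstract}

\maketitle

\section{Introduction}

How rough may a knot be before the gradient flow of a knot energy loses its grip on it? And once the flow has started, does it always come to rest?

We study these two questions for O'Hara's energies \cite{OHara}
\[
 E^\alpha(c)=\iint\Big(\frac1{|c(x)-c(y)|^\alpha}-\frac1{d_c(x,y)^\alpha}\Big)|c'(x)|\,|c'(y)|\,dx\,dy,\qquad\alpha\in[2,3),
\]
of closed curves $c:\R/\ell\Z\to\R^n$, where $d_c$ is the distance along the curve. Freedman, He, and Wang \cite{FHW} showed that $E^2$ is M\"obius invariant and proposed to follow its gradient flow. The $L^2$-gradient was computed by them for $\alpha=2$ and by Reiter \cite{Reiter} in general. It is
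\begin{equation}\label{eq:H}
 H^\alpha c(x)=\pv\int_{-\ell/2}^{\ell/2}\Big\{\frac{2\alpha P^\perp\Delta}{|\Delta|^{\alpha+2}}-\frac{2\kappa(x)}{|\Delta|^\alpha}-\frac{(\alpha-2)\kappa(x)}{d_c(x+w,x)^\alpha}\Big\}|c'(x+w)|\,dw .
\end{equation}
Here $\Delta=c(x+w)-c(x)$, $\kappa$ is the curvature vector, and $P^\perp$ is the projection onto the normal space at $x$. With $L$ denoting length, the negative gradient flow of $E^\alpha+\lambda L$ is
\begin{equation}\label{eq:flow}
 \partial_tc=-H^\alpha c+\lambda\kappa .
\end{equation}
Throughout, either $\alpha\in(2,3)$ and $\lambda>0$, or $\alpha=2$ and $\lambda=0$. (By scaling, $E^2+\lambda L$ has no critical points for $\lambda>0$.) A \emph{classical solution} is a family $(\Gamma_t)$ of embedded closed curves with a smooth regular parameterization solving \eqref{eq:flow}. It suffices that the normal velocity is the right one, as tangential motion can be removed by solving an ODE.

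Let us collect the known results that we use.
\begin{itemize}
\item[(K1)] For $\alpha\in(2,3)$, every smooth embedded closed curve is the initial curve of a unique classical solution on $[0,\infty)$. After re-parameterization it converges smoothly to a critical point of $E^\alpha+\lambda L$ (Blatt \cite[Theorem~1.1]{Blatt18}).
\item[(K2)] For $\alpha=2$, every such curve is the initial curve of a unique classical solution on a maximal interval $[0,T)$ (He \cite{He}, Blatt \cite{Blatt12b}). For planar curves $T=\infty$ and the solution converges to a round circle (Blatt \cite{Blatt20}).
\end{itemize}

The roughest initial curves admitted so far seem to be those of little H\"older class $h^\beta$ with $\beta>\alpha$ \cite{Blatt12b,Blatt18}. They have continuous curvature. Gradient flows with respect to Sobolev metrics, as in \cite{RS,DF}, accept less regular data, but they are different equations. We show that \eqref{eq:flow} needs neither curvature, nor a tangent, nor finite length. What it needs is a version for curves of Reifenberg's flatness condition \cite{Reifenberg}.

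\begin{definition}
A Jordan curve $\Gamma\subset\R^n$ is \emph{$(\delta,r_0)$-flat}, where $0<r_0\le\frac1{10}\diam\Gamma$, if any two points $x,y\in\Gamma$ with $|x-y|\le r_0$ are joined by a subarc lying within distance $\delta|x-y|$ of the segment $[x,y]$. It is \emph{$\delta$-flat} if this holds for some $r_0$.
\end{definition}

We write $d_H$ for the Hausdorff distance. Our answer to the first question is the following extension of (K1).

\begin{theorem}[Long time existence for flat curves]\label{thm:main}
Let $\alpha\in(2,3)$ and $\lambda>0$. There are constants $0<\delta_0<\delta_1$, depending only on $n$ and $\alpha$, such that for every $\delta_0$-flat Jordan curve $\Gamma_0\subset\R^n$ there is exactly one classical solution $(\Gamma_t)_{t\in(0,\infty)}$ of \eqref{eq:flow} with
\begin{equation}\label{eq:initial}
 \lim_{t\downarrow0}d_H(\Gamma_t,\Gamma_0)=0,\qquad\Gamma_t\text{ is $(\delta_1,r)$-flat for some $r>0$ and all small $t$.}
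\end{equation}
After re-parameterization it converges smoothly to a critical point of $E^\alpha+\lambda L$ as $t\to\infty$.
\end{theorem}

The hypothesis is scale invariant. It holds for all embedded regular $C^1$ curves, all curves of finite energy, polygons with small exterior angles, and von Koch snowflakes with small angles, whose dimension exceeds one. For solutions that are continuous in $C^1$ up to $t=0$, condition \eqref{eq:initial} is automatic. Flatness cannot simply be omitted: there is a bi-Lipschitz knot from which no solution emerges (Proposition~\ref{prop:wild}).

Let us turn to the second question. One would like to have (K1) on the whole range $\alpha\in[2,3)$, if necessary modulo M\"obius transformations at $\alpha=2$. Blatt \cite{Blatt20} described how a singularity of the M\"obius flow would have to look, but we know of no earlier proof that one occurs. The next theorem shows that the endpoint statement is false.

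\begin{theorem}[Degeneration of the M\"obius flow]\label{thm:mobius}
Let $\Gamma_0\subset\R^3$ be a smooth nontrivial knot that is symmetric with respect to a plane, for instance a symmetric square knot. Let $(\Gamma_t)_{t\in[0,T)}$, $T\in(0,\infty]$, be the maximal solution for $\alpha=2$. Then there are no times $t_k\uparrow T$ and M\"obius transformations $M_k$ for which $M_k(\Gamma_{t_k})$ converges smoothly to an embedded closed curve. Moreover,
\[
 L(\Gamma_t)\,\|\kappa_{\Gamma_t}\|_{L^\infty}\to\infty\qquad\text{as }t\uparrow T .
\]
\end{theorem}

A curve in $\R^3\subset\R^n$ stays in $\R^3$ under the flow. So convergence for all smooth initial curves holds if and only if $\alpha>2$ or $n=2$. The reason behind Theorem~\ref{thm:mobius} is a rigidity result.

\begin{theorem}[Mirror symmetric critical points]\label{thm:rigidity}
Let $\Gamma\subset\R^3$ be a smooth embedded closed curve that is invariant under the reflection in a plane or sphere $S$ and is not contained in $S$. If $\Gamma$ is critical for $E^2$, then it is a round circle.
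\end{theorem}

In contrast, rotational symmetry allows many critical knots \cite{KK,BGRM}. That composite knots tend to pull tight was observed numerically by Kusner and Sullivan \cite{KS}. We do not decide whether $T$ is finite in Theorem~\ref{thm:mobius}, nor whether Theorem~\ref{thm:main} extends to polygons with large angles.

We close with an outline of the proofs. Section~\ref{sec:short} contains short time existence for all $\alpha\in[2,3)$. Well-posedness for Lipschitz or $C^1$ data is known for several other geometric and nonlocal flows \cite{KL,CHN}. The closest result is that of Hershkovits \cite{Her1,Her2}, who started the mean curvature flow from Reifenberg flat sets. From him we take the idea of approximating the initial set at every scale and passing from one scale to the next. His uniqueness proof uses the maximum principle, which is not available for an equation of order $\alpha+1\ge3$. We show instead that the passage from one scale to the next is a contraction. In Section~\ref{sec:long} we combine this with (K1).

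Section~\ref{sec:asymptotics} treats the M\"obius energy. We compute the total force on one half of a symmetric knot and find that it is a sum of squares. The tool is reflection positivity, which Frank and Lieb \cite{FL} used for a different conformally invariant problem.

\section{Short Time Existence}\label{sec:short}

We fix the exponents
\[
 m=\alpha+1,\qquad\sigma=\tfrac12(3-\alpha)\in(0,1),\qquad\beta=m+\sigma\in(3,4).
\]
Functions on $\R/\ell\Z$ are viewed as periodic functions on $\R$, and $\|\cdot\|_\theta$ is the norm of $C^\theta(\R)$. The little H\"older space $h^\theta$ is the closure of the smooth periodic functions. Equivalently, it is the subspace on which translations act continuously. No constant will depend on $\ell$.

\begin{theorem}[Short time existence]\label{thm:short}
Let $\alpha\in[2,3)$. There are constants $0<\delta_0<\delta_1$, $C$ and $C_k$, depending only on $n$ and $\alpha$ (and $k$), with the following property. Let $\mathcal F$ be the set of $(\delta_1,r_0)$-flat Jordan curves of diameter at most $D$. Then there is a time $T=T(n,\alpha,\lambda,r_0,D)>0$, and for each $\Gamma_0\in\mathcal F$ a classical solution $\Gamma_t=S_t\Gamma_0$, $t\in(0,T]$, such that:
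\begin{enumerate}
\item If $\Gamma_0$ is $(\delta,r_0)$-flat, $\delta\le\delta_1$, then $\Gamma_t$ is $(C\delta,r_0/2)$-flat and
\[
 d_H(\Gamma_t,\Gamma_0)\le C\delta t^{1/m},\qquad|\partial_s^k\kappa|\le C_kt^{-(k+1)/m}\quad(k\ge0).
\]
\item $S_t$ is H\"older continuous on $\mathcal F$ with respect to $d_H$, uniformly in $t$. For smooth $\Gamma_0$ it gives the solution in \textup{(K1)} or \textup{(K2)}.
\item If $\Gamma_0$ is $(\delta_0,r_0)$-flat, then $S_t\Gamma_0$ is the only classical solution with \eqref{eq:initial}.
\end{enumerate}
\end{theorem}

\subsection{Quasilinear Structure of the Gradient}

The gradient is the normal part of a quasilinear operator \cite{He,Blatt18}. We need a form of this fact that is uniform over very long curves. Let $v=|c'|$ and
\[
 Q(x,w)=\int_0^1(1-\theta)c''(x+\theta w)\,d\theta,\qquad\text{so that}\quad\Delta=wc'(x)+w^2Q .
\]
For $p\in\{\alpha,\alpha+2\}$ put
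\[
 b_p(x,w)=v(x)^{p-1}v(x+w)\frac{|w|^p}{|\Delta|^p}-1\quad\text{if }|w|\le\ell/2,\qquad b_p=-1\quad\text{otherwise}.
\]
We define
\begin{gather*}
 Ac=\alpha\,\pv\int_\R\big(2Q-c''(x)\big)\frac{dw}{|w|^\alpha},\qquad
 Bc=\pv\int_\R\big(2\alpha Q\,b_{\alpha+2}-2c''(x)\,b_\alpha\big)\frac{dw}{|w|^\alpha},\\
 N(c)=(1-v^{-m})Ac-v^{-m}Bc+\mu v^{-2}c'',\qquad\mu=\lambda-\frac{2^\alpha(\alpha-2)}{\alpha-1}L(c)^{1-\alpha}.
\end{gather*}
The operator $A$ is the Fourier multiplier
\[
 2\alpha\int_\R\big(\cos(\xi w)-1+\tfrac12\xi^2w^2\big)\frac{dw}{|w|^{\alpha+2}}=a_\alpha|\xi|^m,\qquad a_\alpha>0 .
\]

\begin{lemma}[Quasilinear structure]\label{lem:structure}
For smooth embedded regular curves,
\[
 -H^\alpha c+\lambda\kappa=P^\perp\big(-Ac+N(c)\big).
\]
\end{lemma}

\begin{proof}
The arcs from $x$ to $x\pm\varepsilon$ have lengths $v\varepsilon\pm\frac12v'\varepsilon^2+O(\varepsilon^3)$. Integrating with respect to arc length we get
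\[
 \int_{\varepsilon<|w|\le\ell/2}\frac{v(x+w)\,dw}{d_c(x+w,x)^\alpha}=v^{1-\alpha}\int_{|w|>\varepsilon}\frac{dw}{|w|^\alpha}-\frac{2^\alpha L^{1-\alpha}}{\alpha-1}+O(\varepsilon^{3-\alpha}).
\]
Insert this, $P^\perp\Delta=w^2P^\perp Q$ and $\kappa=v^{-2}P^\perp c''$ into \eqref{eq:H}. The result is $H^\alpha c-\lambda\kappa=P^\perp\big(v^{-m}(Ac+Bc)-\mu v^{-2}c''\big)$, which is the claim.
\end{proof}

The reference curves at unit scale will be of the following kind.

\begin{definition}
A smooth curve $f:\R/\ell\Z\to\R^n$ is \emph{$a$-regular} if $|f'|=1$, $\|f''\|_{C^3}\le a$, and
\begin{equation}\label{eq:chord}
 |f(x+w)-f(x)|\ge\tfrac12\min\{|w|,|w|^{7/8}\}\qquad\text{for }|w|\le\ell/2 .
\end{equation}
\end{definition}

The exponent $7/8$ leaves room for approximations of fractals. The curvature bound alone gives $\ell\ge2\pi/a$, and $|f(x+w)-f(x)|\ge|w|/2$ for $|w|\le1/a$. In particular \eqref{eq:chord} is automatic if the distortion $\sup d_f(x,y)/|f(x)-f(y)|$ is at most $a^{-1/8}$.

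\begin{lemma}[The nonlinearity is small]\label{lem:N}
For every $\eta>0$ there is an $\varepsilon>0$ such that the following holds if $f$ is $\varepsilon$-regular and $\lambda\le\varepsilon$. The map $u\mapsto N(f+u)$ extends holomorphically to the ball $\|u\|_\beta<2\varepsilon$ of complex valued functions in $h^\beta$, with values in $h^\sigma$. For $\|u\|_\beta,\|\tilde u\|_\beta\le\varepsilon$,
\begin{gather*}
 \|N(f+u)\|_\sigma\le\eta\big(\|f''\|_{C^3}+\|u\|_\beta\big),\\
 \|N(f+u)-N(f+\tilde u)\|_\sigma\le\eta\|u-\tilde u\|_\beta ,
\end{gather*}
and $f+u$ is embedded if $u$ is real. Moreover $\|Ac\|_\sigma\le C\|c''\|_{\beta-2}$ for all $c\in C^\beta$.
\end{lemma}

\begin{proof}
We begin with a singular integral. Let $R\ge1$ and $g\in C^{\beta-2}(\R\times[-R,R])$ with $g(x,0)=0$. As $\beta-2=\alpha-1+\sigma\in(1,2)$, the second difference $\Sigma(x,w)=g(x,w)+g(x,-w)-2g(x,0)$ satisfies
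\begin{equation}\label{eq:second}
 |\Sigma|\,w^{-\alpha}\le C\|g\|_{\beta-2}\,w^{\sigma-1},\qquad|\partial_x\Sigma|\,w^{-\alpha}\le C\|g\|_{\beta-2}\,w^{\sigma-2}.
\end{equation}
To estimate an increment of size $h$ in $x$, use the first bound for $w<h$ and the second for $w>h$. This gives
\begin{equation}\label{eq:singular}
 \Big\|\pv\int_{-R}^Rg(\cdot,w)\frac{dw}{|w|^\alpha}\Big\|_\sigma\le C_R\|g\|_{\beta-2}.
\end{equation}
With $g=2Q-c''$ and $R=1$ we obtain the bound for $A$, since $|w|^{-\alpha}$ is integrable at infinity.

Now let $c=f+u$ with complex $u$, $\|u\|_\beta<2\varepsilon$, and put $a=\|f''\|_{C^3}+\|u\|_\beta\le3\varepsilon$. We read $v$ and $|\Delta|$ as square roots of the bilinear products $c'\cdot c'$ and $\Delta\cdot\Delta$. By \eqref{eq:chord} we have $|u(x+w)-u(x)|\le C\varepsilon|f(x+w)-f(x)|$, so
\[
 \Delta\cdot\Delta=|f(x+w)-f(x)|^2\,(1+O(\varepsilon))\qquad\text{for }|w|\le\ell/2 .
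\]
Hence all powers are well defined, and $c$ is embedded if $u$ is real. The norms of $v-1$, $c''$ and $Q$ in $C^{\beta-2}$ are at most $Ca$.

Fix $R\ge1$ and let $\varepsilon$ be small depending on $R$. For $|w|\le R$, $b_p$ is a holomorphic function of the three vectors $c'(x)$, $c'(x+w)$ and $\int_0^1c'(x+\theta w)\,d\theta$, and it vanishes when they agree. These vectors differ by at most $CRa$, and their first derivatives in $(x,w)$ are bounded by $Ca$ in $C^{\beta-2}$. Thus $b_p(x,0)=0$ and $\|b_p\|_{\beta-2}\le C_Ra$ on $\R\times[-R,R]$. By \eqref{eq:singular}, this range contributes at most $C_Ra^2$ to $\|Bc\|_\sigma$.

For $|w|\ge R$, \eqref{eq:chord} gives $\|b_p(\cdot,w)\|_{C^1}\le C|w|^{p/8}$. Since $\frac{\alpha+2}8-\alpha\le-\frac32$, this range contributes at most $CaR^{-1/2}$. Finally $|\mu|\le C\varepsilon$, because $\ell\ge2\pi/\varepsilon$. Altogether
\[
 \|N(f+u)\|_\sigma\le\big(C_R\varepsilon+CR^{-1/2}\big)a\le\tfrac13\eta a\le\eta\varepsilon
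\]
if we first choose $R$ large and then $\varepsilon$ small.

Each value $N(f+u)(x)$ is holomorphic in $u$, being a uniform limit of truncated integrals. Together with the bound just proved, this shows that $N$ is holomorphic with values in $C^\sigma$. Cauchy's estimate on balls of radius $\varepsilon$ gives the Lipschitz bound. As $N$ is continuous and commutes with translations, it maps $h^\beta$ into $h^\sigma$.
\end{proof}

\subsection{The Linear Equation}

\begin{lemma}[Heat kernel estimates and maximal regularity]\label{lem:linear}
We have
\[
 \|\partial_x^ke^{-tA}u\|_\infty\le C_kt^{-k/m}\|u\|_\infty .
\]
For $u_0\in h^\beta$ and $F\in C([0,\tau],h^\sigma)$, the function $u(t)=e^{-tA}u_0+\int_0^te^{-(t-\theta)A}F(\theta)\,d\theta$ lies in $C([0,\tau],h^\beta)\cap C^1([0,\tau],h^\sigma)$, and
\[
 \sup_t\|u(t)\|_\beta\le C_\tau\big(\|u_0\|_\beta+\sup_t\|F(t)\|_\sigma\big).
\]
\end{lemma}

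\begin{proof}
The operator $e^{-tA}$ is convolution on $\R$ with $t^{-1/m}G(t^{-1/m}x)$, where $\hat G(\xi)=e^{-a_\alpha|\xi|^m}$. Since $\xi^k\hat G\in H^1(\R)$, all derivatives of $G$ are integrable. This gives the first claim and the bound for $e^{-tA}u_0$.

The symbol is smooth on annuli. So the Littlewood--Paley projections $\Pi_j$, $j\ge0$, satisfy $\|\Pi_je^{-tA}F\|_\infty\le Ce^{-ct2^{jm}}2^{-j\sigma}\|F\|_\sigma$. Integration in time gains a factor $2^{-jm}$, and the low frequencies contribute at most $C\tau\sup\|F\|_\infty$. As $\sigma$ and $\beta$ are not integers, the estimate follows. Continuity in time follows by approximation with smooth data.
\end{proof}

\subsection{The Quasilinear Equation}

\begin{proposition}[The flow at unit scale]\label{prop:step}
Let $\tau_*\ge1$ and $\omega\in(0,1)$. There are $\rho>0$, $C$ and $C_k$, depending only on $n,\alpha,\tau_*,\omega$ (and $k$), such that the following holds. Let $f$ be $\rho$-regular, $\lambda\le\rho$, and $u_0\in h^\beta$ with $\|u_0\|_\beta\le\rho$. Then
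\begin{equation}\label{eq:gauge}
 \partial_tc=-Ac+N(c),\qquad c(0)=f+u_0,
\end{equation}
has a solution $c=f+u$ on $[0,\tau_*]$, consisting of embedded regular curves, with these properties:
\begin{enumerate}
\item $\|u(t)\|_\beta+\|\partial_tu(t)\|_\sigma\le C\big(\|u_0\|_\beta+\|f''\|_{C^3}\big)$.
\item For two initial values, $\|(u-\tilde u)(t)-e^{-tA}(u_0-\tilde u_0)\|_\beta\le\omega\|u_0-\tilde u_0\|_\beta$.
\item $c$ is smooth for $t>0$, and $|\partial_x^kc|\le C_k$ for $t\ge1$ and $k\ge1$.
\item If $u_0$ is smooth, then $c$ parameterizes the classical solution of \eqref{eq:flow} with initial curve $f+u_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M\ge1$ bound the constant of Lemma~\ref{lem:linear} for $\tau=2\tau_*$ and satisfy $\|Af\|_\sigma\le M\|f''\|_{C^3}$. Take $\varepsilon$ from Lemma~\ref{lem:N} for $\eta=\omega/(4M^2)$, and put $\rho=\varepsilon/(12M^2)$. On the closed $\varepsilon$-ball of $X=C([0,2\tau_*],h^\beta)$ consider
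\[
 \Psi(u)(t)=e^{-tA}u_0+\int_0^te^{-(t-\theta)A}\big(N(f+u(\theta))-Af\big)\,d\theta .
\]
Its Lipschitz constant is at most $M\eta\le\frac14$, and
\[
 \|\Psi(u)\|_X\le M\|u_0\|_\beta+2M^2\|f''\|_{C^3}+\tfrac14\|u\|_X\le\varepsilon/2 .
\]
So $\Psi$ has a unique fixed point, and (1) holds. Two fixed points satisfy $\|u-\tilde u\|_X\le2M\|u_0-\tilde u_0\|_\beta$. Hence the left side of (2) is at most $2M^2\eta\|u_0-\tilde u_0\|_\beta$.

For (3) we use Angenent's parameter trick \cite{Angenent}. Replace $N(f+u)-Af$ in $\Psi$ by
\[
 aN(f+u)-aAf+(1-a)Au+b(f'+u'),\qquad a,b\in\mathbb C .
\]
There is a $\nu>0$, independent of $f$, such that for $|a-1|,|b|\le\nu$ this is still a contraction of the complex $\varepsilon$-ball into its interior. Its fixed point $u_{a,b}$ depends holomorphically on $(a,b,u_0)$. For real $(a,b)$ close to $(1,0)$, translation invariance and uniqueness of the fixed point give
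\[
 c(at,x+bt)=f(x)+u_{a,b}(t,x)\qquad\text{for }t\le\tau_* .
\]
So $c$ is analytic for $t>0$, and Cauchy's estimate in $b$ gives $t^k|\partial_x^kc|\le k!\,\nu^{-k}\varepsilon$.

If $u_0$ is smooth, then $b\mapsto c(0,\cdot+b)-f$ is a smooth path in $h^\beta$. Therefore $b\mapsto c(\cdot,\cdot+b)-f$ is a smooth path in $X$, and $c\in C([0,\tau_*],C^k)$ for all $k$. Differentiating $N(c(\cdot+b))=N(c)(\cdot+b)$ in $b$ shows that $N$ is smooth from $C^{k+4}$ to $C^k$. The equation then yields all time derivatives up to $t=0$. Now (4) follows from Lemma~\ref{lem:structure} and the uniqueness in (K1) and (K2).
\end{proof}

\subsection{Approximation of Flat Curves}

\begin{lemma}\label{lem:approx}
There are $\delta_*>0$ and $C_1$, depending only on $n$ and $\alpha$, such that the following holds. Let $\Gamma$ be $(\delta,r_0)$-flat with $\delta\le\delta_*$ and $\diam\Gamma\le D$, and let $0<r\le r_*(n,r_0,D)$. Then there is a $C_1\delta$-regular curve $f$ with $d_H(f,r^{-1}\Gamma)\le C_1\delta$, and a homeomorphism from $f$ to $r^{-1}\Gamma$ that moves points by at most $5$. If $\delta\le\delta'\le\delta_*$ and $\|u\|_\beta\le\delta'$, then $r(f+u)$ is $(C_1\delta',r_0/2)$-flat.
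\end{lemma}

\begin{proof}
After scaling, $r=1$ and $r_0$ is as large as we please compared with $D/r_0$. For $|x-y|\le r_0$ let $\Gamma_{xy}$ be the subarc from the definition of flatness. Its diameter is at most $(1+2\delta)|x-y|$. It is the only subarc between $x$ and $y$ of diameter at most $2r_0$.

\emph{Step 1: An inscribed polygon.} For $b\le r_0/2$, divide $\Gamma$ into as many arcs of diameter at least $b$ as possible. Each has diameter at most $2b$, since otherwise it could be split. Distinct division points $x,y$ satisfy $|x-y|\ge b/2$, since otherwise $\Gamma_{xy}$ would be too small to contain one of the arcs. Taking $b=r_0/2$, we see that $\Gamma$ is a union of at most $C(D/r_0)^n$ arcs of diameter at most $r_0$.

Taking $b=1$, we get an inscribed polygon $P$ with vertices $p_i$ and side lengths in $[\frac12,2]$. Each arc lies within $2\delta$ of its side. Each side lies within $2\delta$ of its arc, because the orthogonal projection of the arc covers the side. Since $p_i\in\Gamma_{p_{i-1}p_{i+1}}$, the exterior angles of $P$ are at most $C\delta$.

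Parameterize $P$ by arc length and convolve it with a fixed mollifier supported in $[-\frac18,\frac18]$. The result is $C\delta$-close to $P$, its speed is $1+O(\delta)$, and its derivatives of orders $2$ to $5$ are $O(\delta)$. Let $f$ be its arc length parameterization. Mapping each side to its arc gives the homeomorphism.

\emph{Step 2: Proof of \eqref{eq:chord}.} Let $q=|x-y|\le r_0$. A point of $\Gamma_{xy}$ equidistant from $x$ and $y$ splits $\Gamma_{xy}$ into two arcs with chords at most $(\frac12+\delta)q$. Repeat this until all chords are shorter than $\frac14$. Then each piece contains at most one vertex of $P$. For small $\delta_*$ it follows that $\Gamma_{xy}$ contains at most $C(1+q)^{15/14}$ vertices. Thus the length of $f$ is at most $C(D/r_0)^nr_0^{15/14}$, which is at most $(r_0/2)^{8/7}$ if $r_0$ is large.

Consider two points of $f$ with intrinsic distance $w$ and Euclidean distance $q$. If $q\ge r_0/2$, then $w\le q^{8/7}$ by the length bound. Otherwise we pass to neighboring vertices and get $w\le C(1+q)^{15/14}$. In both cases $q\ge w^{7/8}$ as soon as $w$ exceeds an absolute constant. For the remaining $w$ the curvature bound gives $q\ge w/2$.

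\emph{Step 3: Flatness.} Let $X,Y$ be points of $c=f+u$ with $q=|X-Y|\le r_0/2$. If $q\le10$, their parameters differ by at most $Cq$, by \eqref{eq:chord}. Since $|c''|\le C\delta'$, the arc between them lies within $C\delta'q^2$ of $[X,Y]$.

Let $q>10$. The curve $c$ is pointwise $C\delta'$-close to $P$, so $X$ and $Y$ correspond to points on two different sides. Choose $x,y$ on the two associated arcs of $\Gamma$ with $|x-X|,|y-Y|\le C\delta'$. All vertices in $\Gamma_{xy}$ lie within $C\delta'q$ of $[X,Y]$. By convexity the same is true of the polygonal arc through them, and hence of the corresponding arc of $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:short}}

Let $K\ge2$ be chosen below and put
\[
 r_j=K^{-j},\qquad t_j=r_j^m,\qquad\tau=K^m-1,\qquad\tau_*=2K^m .
\]
(In this subsection $j\ge1$, so that $r_0$ keeps its meaning.) Dividing lengths by $r_j$ and times by $t_j$ turns \eqref{eq:flow} into the same equation with $\lambda r_j^{\alpha-1}$ in place of $\lambda$. Let $\Gamma_0$ be $(\delta,r_0)$-flat with $\delta\le\delta_1$. For $j\ge j_0$ let $f_j$ be the curve of Lemma~\ref{lem:approx} for $r=r_j$. We will choose the constants in the order $K,\omega,\rho,\delta_1,j_0$. Only $j_0$ depends on $\lambda$, $r_0$ and $D$.

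\emph{Step 1: From one scale to the next.} The curves $f_j$ and $Kf_{j-1}(\cdot/K)$ are $C_1\delta$-regular, and their Hausdorff distance is at most $C_1(1+K)\delta$. Lemma~\ref{lem:graph} gives a diffeomorphism $\psi_j$ with
\[
 \|f_j\circ\psi_j-Kf_{j-1}(\cdot/K)\|_{C^4}+\||\psi_j'|-1\|_{C^3}\le CK\delta .
\]
Define $(Z_jh)(x)=K^{-1}h(\psi_j(Kx))$. If $\delta_1$ is small depending on $K$, then $x\mapsto\psi_j(Kx)/K$ has derivatives of orders $1$ to $4$ bounded by $2$. Hence
\begin{gather*}
 \|Z_jf_j-f_{j-1}\|_\beta\le C_K\delta,\qquad\|Z_jh\|_\beta\le C_K\|h\|_\beta,\\
 \|Z_je^{-\tau A}h\|_\beta\le C_2K^{-1}\|h\|_\infty .
\end{gather*}
The last bound follows from Lemma~\ref{lem:linear} and $\tau\ge K^m/2$, and $C_2$ \emph{does not depend on $K$}.

Fix $K\ge4C_2$ and $\omega\le1/(4C_K)$, and let $\rho$ be given by Proposition~\ref{prop:step}. Take $\delta_1$ with $C_1\delta_1\le\rho$, and $j_0$ with $r_{j_0}\le r_*$ and $\lambda r_{j_0}^{\alpha-1}\le\rho$. Let $\mathcal B_j$ be the closed $\rho$-ball in $h^\beta$ over the domain of $f_j$. For $u_0\in\mathcal B_j$ let $c$ solve the rescaled problem \eqref{eq:gauge} with $c(0)=f_j+u_0$, and set
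\[
 \Phi_j(u_0)=Z_jc(\tau)-f_{j-1}\qquad(j>j_0).
\]
By Proposition~\ref{prop:step}(1),(2),
\begin{equation}\label{eq:contraction}
 \|\Phi_j(u_0)-\Phi_j(\tilde u_0)\|_\beta\le\tfrac12\|u_0-\tilde u_0\|_\beta,\qquad\|\Phi_j(0)\|_\beta\le C_3\delta .
\end{equation}
We require $2C_3\delta_1\le\rho$, so that $\Phi_j(\mathcal B_j)\subset\mathcal B_{j-1}$.

\emph{Step 2: Existence.} By \eqref{eq:contraction} the limits
\[
 u_j=\lim_{k\to\infty}\Phi_{j+1}\circ\dots\circ\Phi_k(0)
\]
exist and satisfy $\|u_j\|_\beta\le2C_3\delta$ and $u_{j-1}=\Phi_j(u_j)$. Each $u_j$ is smooth by Proposition~\ref{prop:step}(3). Let $c_j$ solve the rescaled problem \eqref{eq:gauge} with $c_j(0)=f_j+u_j$. Then $r_jc_j\big((t-t_j)/t_j\big)$ is a classical solution on $[t_j,2t_{j-1}]$. At time $t_{j-1}$ it parameterizes the curve $r_{j-1}(f_{j-1}+u_{j-1})$.

By uniqueness for smooth data these solutions agree where they overlap. They form a classical solution $\Gamma_t=S_t\Gamma_0$ on $(0,T]$, $T=t_{j_0}$. Since $\|c_j-f_j\|_\beta\le C\delta$, Lemma~\ref{lem:approx} gives the flatness and the distance bound in (1). Proposition~\ref{prop:step}(3), used on $[2t_j,2t_{j-1}]$, gives the curvature bounds.

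\emph{Step 3: Stability.} Let $(\tilde\Gamma_t)$ be another classical solution. Suppose that for some $k$
\begin{equation}\label{eq:adapted}
 r_k^{-1}\tilde\Gamma_{t_k}\text{ has a smooth parameterization }f_k+\tilde u_k\text{ with }\tilde u_k\in\mathcal B_k .
\end{equation}
By Proposition~\ref{prop:step}(4) it extends to $[t_k,T]$, and for $j\le k$ the curve $r_j^{-1}\tilde\Gamma_{t_j}$ is parameterized by $f_j+\tilde u_j$, where $\tilde u_{j-1}=\Phi_j(\tilde u_j)$. By \eqref{eq:contraction}, $\|\tilde u_j-u_j\|_\beta\le2^{j-k+1}\rho$. As $2^jr_j\le1$, we obtain
\begin{equation}\label{eq:stability}
 d_H(\tilde\Gamma_t,\Gamma_t)\le C2^{-k}\qquad\text{for }t\in[t_k,T].
\end{equation}

Let $\tilde\Gamma_0\in\mathcal F$ with $d_H(\tilde\Gamma_0,\Gamma_0)\le\delta_1r_k$, and let $\tilde\Gamma_t=S_t\tilde\Gamma_0$. The two reference curves at scale $r_k$ have distance at most $C\delta_1$. Lemma~\ref{lem:graph} and the bound on $u_k$ from Step~2 give \eqref{eq:adapted} with $\|\tilde u_k\|_\beta\le C\delta_1$, which is at most $\rho$ if $\delta_1$ is small. For $t\le t_k$ the two solutions are $Cr_k$-close by (1). So \eqref{eq:stability} holds on all of $(0,T]$, and this is the H\"older continuity in (2).

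Now let $\Gamma_0$ be smooth and let $\tilde\Gamma_t$ be the solution from (K1) or (K2). For large $k$ the curve $r_k^{-1}\tilde\Gamma_{t_k}$ is $\delta_1$-regular, since its distortion stays bounded. Its distance from $r_k^{-1}\Gamma_0$ is $O(t_k/r_k)$, which tends to $0$. So Lemma~\ref{lem:graph} gives \eqref{eq:adapted} for all large $k$, and $\tilde\Gamma_t=\Gamma_t$ by \eqref{eq:stability}. This proves (2).

\emph{Step 4: Uniqueness.} Let $\delta_0=\delta_1/C$ with $C>1$ from (1). Then $S_t\Gamma_0$ satisfies \eqref{eq:initial} if $\Gamma_0$ is $(\delta_0,r_0)$-flat. Consider any solution $(\tilde\Gamma_t)$ with \eqref{eq:initial}. After decreasing $r_0$ and increasing $D$, we have $\tilde\Gamma_\theta\in\mathcal F$ for all small $\theta$. By (2),
\[
 \tilde\Gamma_{t+\theta}=S_t\tilde\Gamma_\theta\to S_t\Gamma_0\qquad\text{as }\theta\downarrow0 .
\]
So any two solutions with \eqref{eq:initial} agree for small $t$, and then for all $t$ by uniqueness for smooth data.\qed

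\section{Long Time Existence}\label{sec:long}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:short} gives a unique solution on $(0,T]$, and $\Gamma_T$ is smooth and embedded. By (K1) the solution continues uniquely for all time and converges.
\end{proof}

In the same way, (K2) shows that the M\"obius flow turns every $\delta_0$-flat planar Jordan curve into a round circle.

\subsection{Examples of Flat Curves}

Let $\delta\le1$ and suppose that every sufficiently short subarc of a Jordan curve is at most $1+\delta^2$ times as long as its chord. Such an arc lies in an ellipsoid with foci at its endpoints and minor semi-axis at most $\delta$ times the chord. So the curve is $\delta$-flat. This applies to embedded regular $C^1$ curves and to polygons with exterior angles at most $\delta$.

It also applies to curves of finite energy. Parameterized by arc length, they satisfy $c'\in W^{(\alpha-1)/2,2}\subset W^{1/2,2}$ by \cite{Blatt12a}. Hence
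\[
 1-\frac{|c(x+w)-c(x)|^2}{w^2}\le\frac12\iint_{[x,x+w]^2}\frac{|c'(y)-c'(z)|^2}{|y-z|^2}\,dy\,dz\to0
\]
as $w\to0$, uniformly in $x$. For snowflakes we refer to \cite{Her1}.

\subsection{An Obstruction}

By the homeomorphism in Lemma~\ref{lem:approx}, the curves $\Gamma_t$ of Theorem~\ref{thm:main} can be parameterized so that they converge uniformly to any given parameterization of $\Gamma_0$ as $t\downarrow0$. Without flatness this may be impossible.

\begin{proposition}\label{prop:wild}
There is a bi-Lipschitz embedding $c_0:\R/\Z\to\R^3$ that is not a uniform limit, as $t\downarrow0$, of parameterizations of a classical solution $(\Gamma_t)_{t\in(0,T)}$.
\end{proposition}

\begin{proof}
Take an unknot containing a straight segment through the origin. Tie similar trefoils into this segment, one in each of the disjoint balls $2^{-k}B$, where $B$ is a small ball centered on the segment. By self-similarity the resulting curve $c_0$ is bi-Lipschitz.

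For each $N$, it lies with winding number one in an open solid torus that follows the first $N$ trefoils and swallows all the others. The core of this torus has genus $N$. Every smooth knot uniformly close to $c_0$ lies in the torus with winding number one. By Schubert's inequality \cite{Schubert} its genus is at least that of the core. But the knot type is constant along a classical solution.
\end{proof}

\section{Asymptotics of the M\"obius Flow}\label{sec:asymptotics}

From now on $n=3$, $\alpha=2$ and $H=H^2$. Formula \eqref{eq:H} becomes
\begin{equation}\label{eq:H2}
 Hc(x)=2\,\pv\int\Big(\frac{2P^\perp\Delta}{|\Delta|^2}-\kappa(x)\Big)\frac{ds(y)}{|\Delta|^2},\qquad\Delta=c(y)-c(x).
\end{equation}
It also makes sense for curves through $\infty$.

The equation $Hc=0$ is M\"obius invariant, and we recall why (cf.\ \cite{He,Blatt20}). The vector $2P^\perp\Delta/|\Delta|^2$ is the curvature vector of the circle that is tangent to $c$ at $c(x)$ and passes through $c(y)$. Under a M\"obius transformation $M$, the difference of the curvature vectors of two tangent curves is multiplied by $|DM|^{-2}DM$. The measure $ds(y)/|\Delta|^2$ is multiplied by $|DM|^{-1}$. Here $|DM|$ is the conformal factor, and both are evaluated at $c(x)$. The integrand is $O(1/|x-y|)$, so the principal value is not affected. Thus $H(M\circ c)=|DM|^{-3}DM\,Hc$.

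\subsection{A Reflection Identity}

Write $z^*=(-z_1,z_2,z_3)$ and $e_\xi(z)=\exp\big(-|\xi|z_1+i\xi_2z_2+i\xi_3z_3\big)$ for $z,\xi\in\R^3$.

\begin{proposition}[The force on one half of a symmetric knot]\label{prop:identity}
Let $\gamma:\R\to\R^3$ parameterize by arc length the image of a smooth embedded closed curve under a M\"obius transformation that sends one of its points to $\infty$. Assume that $\gamma(0)=0$, $\gamma(-x)=\gamma(x)^*$, and $\gamma_1(x)>0$ for $x>0$. Then
\[
 \lim_{a\to\infty}\int_0^a\langle H\gamma,e_1\rangle\,dx=-\frac1{2\pi}\int_{\R^3}|F(\xi)|^2\,d\xi,
\]
where
\[
 F(\xi)=\int_0^\infty\big(e_\xi(\gamma(x))-e_\xi(xe_1)\big)\,dx .
\]
\end{proposition}

\begin{proof}
Let $T=\gamma'$. Near $\infty$, $T$ is a smooth function of the parameter $s$ of the closed curve, and $|s|\approx1/|x|$, $|ds/dx|\approx s^2$. So $T$ has the same limit at $\pm\infty$, and $|T^{(j)}(x)|\le C|x|^{-1-j}$ for $j=1,2$ and large $|x|$. By symmetry this limit is $e_1$, and also $T(0)=e_1$. Consequently there is a $c>0$ with
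\[
 |\gamma(x)-\gamma(y)|\ge c|x-y|,\qquad\gamma_1(x)\ge cx\quad\text{for }x\ge0 .
\]
Let $k(z)=z_1/|z|^4$. For $a\in\R$ and $\varepsilon>0$ define
\[
 J_\varepsilon(a)=T_1(a)\int_{|y-a|>\varepsilon}\frac{dy}{|\gamma(y)-\gamma(a)|^2}-2\iint_{\substack{y<a<x\\x-y>\varepsilon}}k\big(\gamma(x)-\gamma(y)\big)\,dx\,dy .
\]

\emph{Step 1: The derivative of $J_\varepsilon$.} With $\Delta=\gamma(y)-\gamma(a)$, and since $k$ is odd,
\begin{multline*}
 J_\varepsilon'(a)=\int_{|y-a|>\varepsilon}\Big(\frac{\kappa_1(a)}{|\Delta|^2}+\frac{2T_1(a)\langle T(a),\Delta\rangle}{|\Delta|^4}-\frac{2\Delta_1}{|\Delta|^4}\Big)dy\\
 +T_1(a)\big(|\gamma(a-\varepsilon)-\gamma(a)|^{-2}-|\gamma(a+\varepsilon)-\gamma(a)|^{-2}\big).
\end{multline*}
The last term is $O(\varepsilon)$, because $|\gamma(a\pm\varepsilon)-\gamma(a)|^{-2}=\varepsilon^{-2}+\frac1{12}|\kappa(a)|^2+O(\varepsilon)$. Comparing with \eqref{eq:H2}, we find
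\begin{equation}\label{eq:flux}
 \lim_{\varepsilon\downarrow0}\big(J_\varepsilon(0)-J_\varepsilon(a)\big)=\frac12\int_0^a\langle H\gamma,e_1\rangle\,dx .
\end{equation}

\emph{Step 2: Behavior at infinity.} We claim that
\begin{equation}\label{eq:decay}
 \limsup_{\varepsilon\downarrow0}|J_\varepsilon(a)|\le C/a\qquad\text{for large }a .
\end{equation}
The curves $\gamma(a\,\cdot)/a$ are uniformly bi-Lipschitz, and their second and third derivatives are uniformly bounded on $[\frac12,\frac32]$. By scaling it suffices to bound $J_\varepsilon(1)$ for these curves. The first term of $J_\varepsilon(1)$ is $2T_1(1)/\varepsilon+O(1)$. For $x=1+p$, $y=1-q$ and $u=p+q\le\frac12$ we have
\[
 k\big(\gamma(x)-\gamma(y)\big)=u^{-3}\big(T_1(1)+\tfrac12T_1'(1)(p-q)+O(u^2)\big).
\]
The term with $p-q$ integrates to zero. So the double integral is $T_1(1)/\varepsilon+O(1)$, and the singular parts cancel. This proves \eqref{eq:decay}.

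\emph{Step 3: The value at the mirror.} For $x,y>0$ and $h\ge0$ let $k_h(z)=k(z+he_1)$ and
\[
 I_h(x,y)=k_h\big(\gamma(x)-\gamma(y)^*\big)-k_h\big(\gamma(x)+ye_1\big)-k_h\big(\gamma(y)+xe_1\big)+k_h\big((x+y)e_1\big).
\]
Put $u=x+y$. Near $0$ we have $\gamma(x)=(x+O(x^3),O(x^2),O(x^2))$. So each of the four terms equals $\pm(u+h)^{-3}+O(u^{-1})$ for small $u$. Thus $|I_h|\le C\min\{u^{-1},u^{-3}\}$ uniformly in $h$, and this bound is integrable over the quadrant.

Since $k=-\frac12\partial_1|z|^{-2}$, we can integrate the last three terms of $I_0$ over $\{x+y>\varepsilon\}$. The last one gives $1/\varepsilon$. For the mixed ones,
\begin{align*}
 \iint_{x+y>\varepsilon}k\big(\gamma(x)+ye_1\big)\,dy\,dx&=\frac12\int_\varepsilon^\infty\frac{dx}{|\gamma(x)|^2}+\frac12\int_0^\varepsilon\frac{dx}{|\gamma(x)+(\varepsilon-x)e_1|^2}\\
 &=\frac12\int_\varepsilon^\infty\frac{dx}{|\gamma(x)|^2}+\frac1{2\varepsilon}+O(\varepsilon).
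\end{align*}
Using $\gamma(-y)=\gamma(y)^*$ we get $\iint_{x+y>\varepsilon}I_0=-\frac12J_\varepsilon(0)+O(\varepsilon)$. Together with \eqref{eq:flux} and \eqref{eq:decay} this yields
\begin{equation}\label{eq:force}
 \lim_{a\to\infty}\int_0^a\langle H\gamma,e_1\rangle\,dx=-4\int_0^\infty\!\!\int_0^\infty I_0\,dx\,dy .
\end{equation}

\emph{Step 4: Positivity.} Up to a constant, $k$ is the Poisson kernel of the half-space in $\R^4$, restricted to a hyperplane. Its Fourier representation is
\[
 k(z)=\frac1{8\pi}\int_{\R^3}e_\xi(z)\,d\xi\qquad(z_1>0).
\]
Moreover $e_\xi(p-q^*)=e_\xi(p)\overline{e_\xi(q)}$, and $k$ is even in $(z_2,z_3)$. For $h>0$, Fubini's theorem applies because $\gamma_1(x)\ge cx$. It gives
\[
 \int_0^\infty\!\!\int_0^\infty I_h\,dx\,dy=\frac1{8\pi}\int_{\R^3}e^{-h|\xi|}|F(\xi)|^2\,d\xi .
\]
Let $h\downarrow0$, using dominated convergence on the left and monotone convergence on the right. Inserting the result into \eqref{eq:force} completes the proof.
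\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
The curve has points on both sides of $S$, so it meets $S$. The reflection therefore acts on $\Gamma$ as a nontrivial involution of a circle with a fixed point. Such an involution has exactly two fixed points and exchanges the two arcs between them. Apply a M\"obius transformation that sends these points to $0$ and $\infty$, and $S$ to $\{z_1=0\}$. We obtain a curve $\gamma$ as in Proposition~\ref{prop:identity} with $H\gamma=0$.

Hence $F$ vanishes almost everywhere, and by continuity on all of $\R^3\setminus\{0\}$. In particular
\[
 0=F(e_1)=\int_0^\infty\big(e^{-\gamma_1(x)}-e^{-x}\big)\,dx .
\]
As $\gamma_1(x)\le x$, this forces $\gamma_1(x)=x$. So $\gamma$ is a straight line and $\Gamma$ is a round circle.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mobius}}

By uniqueness, all $\Gamma_t$ are symmetric with respect to the same plane, and they all have the knot type of $\Gamma_0$. The energy decreases along the flow. Since the distortion of a curve is bounded in terms of its M\"obius energy \cite{OHara,FHW}, the curves $\Gamma_t$ have uniformly bounded distortion.

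Suppose that $t_k\uparrow T$ and that $C_k=M_k(\Gamma_{t_k})$ converges smoothly to an embedded closed curve $C_\infty$. Then $C_\infty$ is knotted. We pass to subsequences without comment.

\emph{Step 1: The limit is symmetric.} Each $C_k$ is invariant under the reflection in a sphere or plane $S_k$. Being knotted, it is not contained in $S_k$. So it crosses $S_k$ exactly twice, orthogonally.

Suppose that the $S_k$ shrink to a point. After rescaling, the arc of $C_k$ inside $S_k$ is then $C^1$-close to a diameter, so it is unknotted in the ball. The same holds for its mirror image in the complementary ball. Then $C_k$ is the unknot, a contradiction. Hence the $S_k$ converge to a sphere or plane $S$, and $C_\infty$ is symmetric with respect to $S$. Being knotted, it is not contained in $S$.

\emph{Step 2: The limit is critical.} The isometries of the spherical metric on $\R^3\cup\{\infty\}$ form a compact group that acts transitively. So $M_k^{-1}$ is such an isometry $U_k$ followed by a similarity, and we may assume $U_k\to U$. The curves $U_k(C_k)$ are similar to $\Gamma_{t_k}$. They converge smoothly in the sphere to $U(C_\infty)$, which may pass through $\infty$.

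The Euclidean curvature of $U_k(C_k)$ and each of its derivatives are bounded uniformly in $k$. Away from $\infty$ this is clear. Near $\infty$ the curves are inversions of curves with bounded geometry, and an inversion maps the scale $d$ at distance $d\le1$ from its center to the scale $1/d\ge1$.

Let $\rho$ be the constant of Proposition~\ref{prop:step} for $\tau_*=1$ and $\omega=\frac12$. In view of the distortion bound, one fixed dilation makes all these curves $\rho$-regular. Call their arc length parameterizations $f_k$. For suitable base points they converge locally smoothly to a parameterization $f$ of the finite part of the dilated curve $U(C_\infty)$.

Let $c_k=f_k+u_k$ be the solution of \eqref{eq:gauge} on $[0,1]$ with $u_k(0)=0$. Up to scaling it is a piece of the flow $(\Gamma_t)$ that starts at time $t_k$. The energy is scale invariant and $E^2(\Gamma_t)$ converges as $t\uparrow T$. Therefore
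\[
 \int_0^1\!\!\int|Hc_k|^2\,ds\,dt=E^2(c_k(0))-E^2(c_k(1))\to0 .
\]
So there are times $\theta_k\to0$ with $\|Hc_k(\theta_k)\|_{L^2}\to0$. By Proposition~\ref{prop:step}(1), $u_k(\theta_k)$ is bounded in $C^\beta$ and tends to $0$ uniformly. Thus $c_k(\theta_k)\to f$ in $C^3_{\mathrm{loc}}$.

The integrand of \eqref{eq:H2}, symmetrized in $w=y-x$, is uniformly $O(|w|^{\sigma-1})$ for small $w$ by \eqref{eq:second}. It is uniformly $O(|w|^{-2})$ for large $w$ by the distortion bound. Hence $Hc_k(\theta_k)\to Hf$ pointwise, and $Hf=0$ by Fatou's lemma. By M\"obius invariance, $HC_\infty$ vanishes at all points but at most one, and so everywhere by continuity.

Theorem~\ref{thm:rigidity} now says that $C_\infty$ is a round circle. But $C_\infty$ is knotted. This contradiction proves the first claim.

\emph{Step 3: Blow-up of the curvature.} Suppose that $L(\Gamma_{t_k})\|\kappa\|_{L^\infty}$ is bounded for some $t_k\uparrow T$. Rescale $\Gamma_{t_k}$ to length one. By the bounds on curvature and distortion, these curves are $(\delta_0,r_0)$-flat for some fixed $r_0$. By Theorem~\ref{thm:short} their flows exist up to a fixed small time, at which all derivatives of the curvature are uniformly bounded. At that time the diameters are bounded above and below, and the distortion is still bounded. So after translation a subsequence converges smoothly to an embedded closed curve. These curves are similar to $\Gamma_{t_k'}$ with $t_k<t_k'<T$, which contradicts the first claim.\qed

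\appendix
\section{Normal Graphs}

\begin{lemma}\label{lem:graph}
There are $a_0>0$ and $C$, depending only on $n$, such that the following holds. If $f$ and $g$ are $a$-regular, $a\le a_0$, and $d_H(f,g)\le a$, then there is a smooth diffeomorphism $\psi$ from the domain of $f$ to that of $g$ with
\[
 \|g\circ\psi-f\|_{C^4}+\||\psi'|-1\|_{C^3}\le Ca .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:chord}, the part of either curve in a ball of radius $10$ lies in a parameter interval of bounded length. On this interval the tangent varies by at most $Ca$. Fix $x$ and choose $y_0$ with $|g(y_0)-f(x)|\le a$. Since $g(y_0+1)$ is also within distance $a$ of $f$, we have $g'(y_0)=\pm f'(x)+O(a)$. So there is exactly one $y=\psi(x)$ with
\[
 |g(y)-f(x)|\le1,\qquad\langle g(y)-f(x),f'(x)\rangle=0,
\]
and it satisfies $|g(y)-f(x)|\le Ca$. By the implicit function theorem $\psi$ is smooth, and
\[
 \psi'\,\langle g'\circ\psi,f'\rangle=1-\langle g\circ\psi-f,f''\rangle .
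\]
Differentiating this three times gives the bound for $\psi'$. The chain rule then gives the bound for $g\circ\psi-f$.

In particular $\psi$ is a covering map. If $\psi(x)=\psi(\tilde x)$, then $|f(x)-f(\tilde x)|\le Ca$. By \eqref{eq:chord}, $x$ and $\tilde x$ are then $Ca$-close, so they coincide because $|\psi'|\approx1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angenent} S.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{Blatt12a} S.~Blatt, \emph{Boundedness and regularizing effects of O'Hara's knot energies}, J. Knot Theory Ramifications 21 (2012), 1250010.

\bibitem{Blatt12b} S.~Blatt, \emph{The gradient flow of the M\"obius energy near local minimizers}, Calc. Var. Partial Differential Equations 43 (2012), 403--439.

\bibitem{Blatt18} S.~Blatt, \emph{The gradient flow of O'Hara's knot energies}, Math. Ann. 370 (2018), 993--1061; arXiv:1601.02840.

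\bibitem{Blatt20} S.~Blatt, \emph{The gradient flow of the M\"obius energy: $\varepsilon$-regularity and consequences}, Anal. PDE 13 (2020), 901--941; arXiv:1601.07023.

\bibitem{BGRM} S.~Blatt, A.~Gilsbach, P.~Reiter, H.~von der Mosel, \emph{Stability of knot equivalence at low regularity, and symmetric critical knots for the M\"obius energy}, arXiv:2512.02998.

\bibitem{CHN} K.~Chen, R.~Hu, Q.-H.~Nguyen, \emph{Well-posedness for local and nonlocal quasilinear evolution equations in fluids and geometry}, arXiv:2407.05313.

\bibitem{DF} E.~D\"ohrer, N.~Freches, \emph{Convergence of gradient flows on knotted curves}, arXiv:2511.07214.

\bibitem{FL} R.~L.~Frank, E.~H.~Lieb, \emph{Inversion positivity and the sharp Hardy--Littlewood--Sobolev inequality}, Calc. Var. Partial Differential Equations 39 (2010), 85--99.

\bibitem{FHW} M.~H.~Freedman, Z.-X.~He, Z.~Wang, \emph{M\"obius energy of knots and unknots}, Ann. of Math. 139 (1994), 1--50.

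\bibitem{He} Z.-X.~He, \emph{The Euler--Lagrange equation and heat flow for the M\"obius energy}, Comm. Pure Appl. Math. 53 (2000), 399--431.

\bibitem{Her1} O.~Hershkovits, \emph{Mean curvature flow of Reifenberg sets}, Geom. Topol. 21 (2017), 441--484; arXiv:1412.4799.

\bibitem{Her2} O.~Hershkovits, \emph{Mean curvature flow of arbitrary co-dimensional Reifenberg sets}, arXiv:1508.03234.

\bibitem{KK} D.~Kim, R.~Kusner, \emph{Torus knots extremizing the M\"obius energy}, Experiment. Math. 2 (1993), 1--9.

\bibitem{KL} H.~Koch, T.~Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. 16 (2012), 209--235.

\bibitem{KS} R.~B.~Kusner, J.~M.~Sullivan, \emph{M\"obius-invariant knot energies}, in: Ideal Knots, World Scientific, 1998, 315--352.

\bibitem{OHara} J.~O'Hara, \emph{Family of energy functionals of knots}, Topology Appl. 48 (1992), 147--161.

\bibitem{Reifenberg} E.~R.~Reifenberg, \emph{Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type}, Acta Math. 104 (1960), 1--92.

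\bibitem{Reiter} P.~Reiter, \emph{Repulsive knot energies and pseudodifferential calculus for O'Hara's knot energy family $E^{(\alpha)}$, $\alpha\in[2,3)$}, Math. Nachr. 285 (2012), 889--913.

\bibitem{RS} P.~Reiter, H.~Schumacher, \emph{Sobolev gradients for the M\"obius energy}, Arch. Ration. Mech. Anal. 242 (2021), 701--746.

\bibitem{Schubert} H.~Schubert, \emph{Knoten und Vollringe}, Acta Math. 90 (1953), 131--286.

\end{thebibliography}

\end{document}
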